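\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{Weakly Fatou norms and the algebra of bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the Banach lattices in which some ideal carries a weakly Fatou norm that is not equivalent to a Fatou norm. Whenever there is such a norm, there is a complete one that can be renormed with weak Fatou constant arbitrarily close to $1$. Under the countable sup property, this happens exactly when weak $(\sigma,\infty)$-distributivity fails. In general, it happens exactly when a certain sequence of distributivity numbers of the algebra of bands does not terminate. We prove the last criterion in ZFC for lattices of density character less than $\aleph_{\omega_1}$, and for all Banach lattices if GCH holds or $0^\sharp$ does not exist.
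\end{abstract}

\maketitle

\section{Introduction}

Recall that a lattice norm on a vector lattice $X$ is \emph{weakly Fatou with constant $K$} if
\[
0\le x_\alpha\uparrow x\quad\Longrightarrow\quad \norm{x}\le K\sup_\alpha\norm{x_\alpha},
\]
and \emph{Fatou} if one can take $K=1$. We will call it \emph{almost Fatou} if, for every $\eps>0$, it is equivalent to a weakly Fatou norm with constant $1+\eps$. For a solid set $S\subseteq X$, we write $S^o$ for its \emph{order adherence}, which consists of the $x\in X$ such that $|x|$ is the supremum of an upward directed subset of $S_+$. The $n$-th iterate of this operation is $S^{o(n)}$, and the smallest order closed set containing $S$ is $\overline S$.

The following problem was posed by Fremlin.

\begin{question}[\cite{FremlinList}, Problem AB]\label{q:fremlin}
Can a weakly Fatou norm always be replaced by an equivalent Fatou norm?
\end{question}

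The answer is negative. According to \cite{FremlinList}, an unpublished preprint of Elliott \cite{Elliott}, which we have not seen, contains a separable counterexample and an order complete one. Building on his ideas, Avil\'es, Taylor and Tradacete \cite[Theorem 3.1]{ATT} gave a self-contained separable counterexample with constant $2$. In their space the $n$-th adherence of the unit ball contains a vector of norm $2^n$, so no renorming lowers this constant. Bilokopytov \cite{Bil} showed that weakly Fatou normed lattices embed regularly into monotonically complete Banach lattices, which yields monotonically complete counterexamples.

On the positive side, an equivalent Fatou norm exists if and only if the order closure of the unit ball is bounded; see \cite[Section 3]{Bil} and \cite{FK}. For a weakly Fatou norm this is the case if the bounded order continuous functionals separate points \cite[Section 3]{Bil}. Much earlier, Holbrook \cite{Hol}, for sequences, and Chow Dodds \cite{CD}, for nets, described the vector lattices in which a single application of Lorentz's regularization turns every lattice seminorm into a Fatou seminorm.

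Our aim is to find the dividing line between these positive and negative results. It is given by the complete Boolean algebra $\B$ of bands of the lattice. An ideal of $\B$ is \emph{dense} if its supremum is $1$, and \emph{$\mu$-complete} if it is closed under suprema of fewer than $\mu$ elements. For an infinite regular cardinal $\mu$, let $h(\mu)$ be the least cardinality of a family of dense $\mu$-complete ideals whose intersection is not dense. Put $h(\mu)=\infty$ if there is no such family, put $h(\infty)=\infty$, and define
\[
\lambda_0:=\omega,\qquad \lambda_{n+1}:=h(\lambda_n).
\]
The condition $\lambda_1>\omega$ is the classical \emph{weak $(\sigma,\infty)$-distributivity}.

\begin{theorem}\label{thm:main}
For a Banach lattice $E$, consider the following statements.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every weakly Fatou norm on an ideal of $E$ is equivalent to a Fatou norm.
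\item Every complete almost Fatou norm on an order dense ideal of $E$ is equivalent to a Fatou norm.
\item There is $n\in\N$ such that $\overline S\subseteq nS^{o(n)}$ for every convex solid $S\subseteq E$.
\item There is $n\in\N$ such that $\overline S=S^{o(n)}$ for every solid $S\subseteq E$.
\item There is $n\in\N$ such that $\lambda_n=\infty$.
\end{enumerate}
Then
\[
\textup{(v)}\Rightarrow\textup{(iv)}\Rightarrow\textup{(iii)}\Leftrightarrow\textup{(ii)}\Leftrightarrow\textup{(i)}\Rightarrow\lambda_1>\omega.
\]
Moreover, all five statements are equivalent under any one of these assumptions:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item every non-zero band of $E$ contains a non-zero band of cellularity less than $\aleph_{\omega_1}$;
\item the generalized continuum hypothesis holds;
\item $0^\sharp$ does not exist.
\end{enumerate}
\end{theorem}

The norms in (i) and (ii) need not be related to the norm of $E$. The cellularity of a band is the supremum of the cardinalities of its disjoint subsets, so (A) holds whenever the density character of $E$ is less than $\aleph_{\omega_1}$. We do not know whether (i) implies (v) with none of (A)--(C); see Question~\ref{q:open}. The next two consequences are theorems of ZFC.

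\begin{corollary}\label{cor:csp}
A Banach lattice with the countable sup property, in particular a separable one, satisfies \textup{(i)} if and only if it is weakly $(\sigma,\infty)$-distributive. Consequently, an order dense ideal of $C[0,1]$ carries a complete almost Fatou norm which is not equivalent to a Fatou norm.
\end{corollary}

The sufficiency of weak distributivity here is in the spirit of \cite{Hol,CD}; the point is its necessity. Without the countable sup property it is no longer sufficient, and a counterexample may satisfy the Fatou identity exactly for all sequences, or for all nets up to any given size.

\begin{corollary}\label{cor:kappa}
Let $\kappa$ be an infinite cardinal and $\eps>0$. There is a monotonically complete, weakly $(\sigma,\infty)$-distributive Banach lattice whose norm
\begin{enumerate}[label=\textup{(\alph*)}]
\item is almost Fatou, and weakly Fatou with constant $1+\eps$;
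\item satisfies $\norm{x}=\sup_\alpha\norm{x_\alpha}$ for every net $0\le x_\alpha\uparrow x$ of cardinality at most $\kappa$;
\item is not equivalent to a Fatou norm.
\end{enumerate}
\end{corollary}

We keep the outer scheme of \cite{ATT}, which draws on \cite{Elliott}: the counterexample is a sum of renormed spaces of continuous functions whose unit balls have ever larger order closures. The delicate part of \cite{ATT} is a weak Fatou estimate that is uniform over the summands. In Section~\ref{sec:reduction} we obtain such an estimate in general by averaging a norm with its iterated Lorentz regularizations. This reduces the problem to finding convex solid sets whose adherences grow slowly. Section~\ref{sec:ladders} constructs such sets from a combinatorial configuration in $\B$, and Section~\ref{sec:bands} finds this configuration when (v) fails.

\section{Fremlin's problem and adherences of convex solid sets}\label{sec:reduction}

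Throughout, $E$ is a Banach lattice and solid sets are non-empty. This section proves the analytic part of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:reduction}
Statements \textup{(i)}, \textup{(ii)} and \textup{(iii)} are equivalent.
\end{proposition}

We will use some standard facts about a solid set $S$ in an Archimedean vector lattice; see \cite[Lemma 2.1]{Bil}. The set $\overline S$ is obtained by iterating the adherence transfinitely. Both $S^o$ and $\overline S$ are solid, and they are convex if $S$ is. If $Y$ is an ideal or an order dense sublattice, then
\begin{equation}\label{eq:restrict}
S^{o(n)}\cap Y=(S\cap Y)^{o(n)},\qquad \overline S\cap Y=\overline{S\cap Y},
\end{equation}
where the right-hand sides are computed in $Y$. For one adherence, this follows by replacing a directed set $A$ with $\{y\in Y_+: y\le a\text{ for some }a\in A\}$, and the rest is induction.

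The \emph{Lorentz seminorm} of a lattice seminorm $p$ is
\[
p'(x):=\inf\Bigl\{\sup_{a\in A}p(a): 0\le A\uparrow|x|\Bigr\}.
\]
Its iterates are denoted by $p^{(j)}$, with $p^{(0)}=p$. If $p$ is the gauge of a convex solid set $U$, then $p'$ is the gauge of $U^o$, so $p'$ is a lattice seminorm and $p'\le p$. The map $p\mapsto p'$ is monotone and positively homogeneous. Since the sets $A$ are directed, we also have $(p+q)'\ge p'+q'$. A norm $p$ is weakly Fatou with constant $K$ precisely when $p\le Kp'$.

For $u>0$, let $E_u$ be the ideal generated by $u$ and $\norm{\cdot}_u$ the gauge of $[-u,u]$. This is a complete Fatou norm on $E_u$. The next lemma adapts the familiar renorming that brings the norm of an operator close to its spectral radius; compare \cite{RS}.

\begin{lemma}\label{lem:average}
Let $S\subseteq E$ be convex and solid, let $n\ge1$, and let $u$ be a positive element of $\overline S\setminus 2nS^{o(n)}$. There is a lattice norm $p$ on $E_u$ such that
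\begin{enumerate}[label=\textup{(\alph*)}]
\item $\norm{\cdot}_u\le p\le 2n\norm{\cdot}_u$;
\item $p$ is weakly Fatou with constant $(2n)^{1/n}$;
\item $p(u)\ge n$, and $u$ is in the order closure of the unit ball of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be the gauge on $E_u$ of the convex solid set
\[
U:=\bigl\{x\in[-u,u]:\bigl(|x|-\tfrac{u}{2n}\bigr)^+\in S\bigr\}.
\]
Then $\norm{\cdot}_u\le q\le 2n\norm{\cdot}_u$. As $\norm{\cdot}_u$ is Fatou, it follows that
\begin{equation}\label{eq:sandwich}
q\ge q^{(j)}\ge\norm{\cdot}_u\ge \frac{q}{2n}\qquad(j\ge0).
\end{equation}
By induction on $j$, if $x\in U^{o(j)}$ then $(|x|-\frac u{2n})^+\in S^{o(j)}$. Hence $u/n\notin U^{o(n)}$, and so $q^{(n)}(u)\ge n$.

Put $r:=(2n)^{1/n}$, $c:=(1+r+\dots+r^{n-1})^{-1}$, and
\[
p:=c\sum_{j=0}^{n-1}r^jq^{(j)}.
\]
Then $q^{(n)}\le p\le q$, which gives (a) and $p(u)\ge n$. By \eqref{eq:sandwich} we have $r^nq^{(n)}\ge q$, and therefore
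\[
rp'\ge c\sum_{j=1}^{n}r^jq^{(j)}\ge p.
\]
This proves (b). Finally, let $C$ be the order closure in $E_u$ of the unit ball of $p$. It contains $U\supseteq S\cap[-u,u]$. Thus the solid order closed set $\{x\in E:|x|\wedge u\in C\}$ contains $S$, and hence it contains $u$.
\end{proof}

To add up these norms we need disjoint vectors $u$. Call an ideal $I$ of $E$ \emph{$n$-good} if $\overline S\cap I\subseteq nS^{o(n)}$ for every convex solid $S\subseteq E$, and \emph{good} if it is $n$-good for some $n$. Statement (iii) says that $E$ is good.

\begin{lemma}\label{lem:disjoint}
If $E$ is not good, there are pairwise disjoint bands $B_n$, $n\ge1$, such that $B_n$ is not $2n$-good.
\end{lemma}

\begin{proof}
The sum of two $n$-good ideals is $2n$-good, by Riesz decomposition and convexity. The band generated by an $n$-good ideal $I$ is $(n+1)$-good, because $[0,|x|]\cap I\uparrow|x|$ for $x$ in this band. So the supremum in $\B$ of two good bands is good. An atom of $\B$ is a one-dimensional band, and is good by \eqref{eq:restrict}.

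By recursion, it suffices to show the following: if a band $B$ is not good and $n\ge 1$, there is a band $D\subseteq B$ such that $D$ is not $n$-good and $B\cap D^d$ is not good. Suppose that there is no such $D$. For every band $D\subseteq B$, one of $D$ and $B\cap D^d$ is not good, and then the other one must be $n$-good. In particular, the good bands in $B$ are all $n$-good, and their union is an $n$-good ideal $I$. Also, of any two disjoint bands in $B$ at least one is good. A non-zero band either is an atom of $\B$ or contains two disjoint non-zero bands, so $I$ is order dense in $B$. Hence $B$ is good, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Assume (iii), and let $U$ be the unit ball of a weakly Fatou norm with constant $K$ on an ideal $X$. By \eqref{eq:restrict}, the order closure of $U$ in $X$ is contained in $nU^{o(n)}\cap X\subseteq nK^nU$. Its gauge is an equivalent Fatou norm. Thus (iii) implies (i), and clearly (i) implies (ii).

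Suppose that (iii) fails. By Lemmas~\ref{lem:disjoint} and~\ref{lem:average}, there are disjoint positive vectors $u_n$ and norms $p_n$ on $E_{u_n}$ satisfying (a)--(c) of Lemma~\ref{lem:average}. By rescaling the sets $S$ we may take $\norm{u_n}_E=1$. Extend $(u_n)$ to a maximal disjoint family $(u_i)_{i\in I}$ of normalized positive vectors, and let $p_i:=\norm{\cdot}_{u_i}$ for the new indices. Consider the Banach lattice
\[
X:=\Bigl(\bigoplus_{i\in I}(E_{u_i},p_i)\Bigr)_{\ell_1}.
\]
Since $\norm{\cdot}_E\le p_i$, the map $(x_i)\mapsto\sum_i x_i$ identifies $X$ with a sublattice of $E$. This sublattice is an ideal, as $0\le y\le\sum_i|x_i|$ implies $y=\sum_i y\wedge|x_i|$. It is order dense by maximality.

An $\ell_1$-sum of weakly Fatou norms with a common constant is weakly Fatou with that constant. Replacing finitely many $p_n$ by $\norm{\cdot}_{u_n}$ gives an equivalent norm on $X$, and $(2n)^{1/n}\to1$. Therefore the norm of $X$ is almost Fatou. On the other hand, the order closure of $B_X$ contains every $u_n$, and $\norm{u_n}_X\ge n$. No bounded order closed set contains $B_X$, so there is no equivalent Fatou norm, and (ii) fails.
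\end{proof}

\begin{remark}\label{rem:extras}
If $E$ is order complete, then the space $X$ above is monotonically complete. Indeed, let $(x_\alpha)$ be a norm bounded increasing net in $X_+$. Its $i$-th coordinates are order bounded in $E_{u_i}$, so they have a supremum $x(i)$. Since $(2n)^{1/n}\le2$, we get $\sum_ip_i(x(i))\le2\sup_\alpha\norm{x_\alpha}$.

Suppose instead that, as in $C[0,1]$, there is a countable set $D\subseteq E_+\setminus\{0\}$ such that every $x>0$ dominates a member of $D$. The closed sublattice of $X$ generated by $D\cap X$ and the $u_n$ is then order dense in $X$. By \eqref{eq:restrict}, it is a \emph{separable} almost Fatou Banach lattice with no equivalent Fatou norm.
\end{remark}

\section{Convex solid sets with slowly growing adherences}\label{sec:ladders}

We identify $\B$ with the algebra of clopen subsets of its Stone space $Q$. By the Maeda--Ogasawara theorem \cite{LZ}, we may regard $E$ as an order dense sublattice of $C^\infty(Q)$. Two elements of $\B$ \emph{meet} if their infimum is non-zero. A \emph{partition} of $b\in\B$ is a disjoint family with supremum $b$.

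Our sets will be spread over $N$ disjoint bands, and a large piece in one band will restrict the pieces allowed in the following ones. A coupling of two bands of this kind appears in an example in \cite[Section 2]{Bil}.

\begin{definition}\label{def:ladder}
A \emph{ladder of length $N$} in $\B$ consists of:
\begin{itemize}
\item pairwise disjoint non-zero elements $b_1,\dots,b_N\in\B$;
\item a set $\Gamma$ and families $\T_0,\dots,\T_N$ of proper subsets of $\Gamma$, such that every finite subset of $\Gamma$ is contained in a member of $\T_0$;
\item for $1\le j\le N$ and $\tau\in\T_{j-1}$, an ideal $J_j(\tau)$ of $\B$ with supremum $b_j$, and for each $d\in J_j(\tau)$ a set $\varphi_j(\tau,d)\in\T_j$ containing $\tau$.
\end{itemize}
We require every non-zero $c\le b_j$ to have a \emph{witness}, that is, a point $\gamma\in\Gamma$ with the following property.
\begin{itemize}
\item[(W)] For every finite $F\subseteq\Gamma$ and $\eps>0$ there are $R\ge1$ and non-zero $c_1,\dots,c_R\le c$ such that, whenever
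\[
\gamma\in\tau\in\T_{j-1},\qquad d\in J_j(\tau),\qquad F\not\subseteq\varphi_j(\tau,d),
\]
the element $d$ meets $c_l$ for at most $\eps R$ indices $l$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:ladder}
If $\B$ has ladders of every length, then \textup{(iii)} fails.
\end{proposition}

Fix a ladder of length $N$ and a set $\tau_0\in\T_0$. A \emph{run} is a sequence $(d_1,\dots,d_N)$ such that
\[
d_j\in J_j(\tau_{j-1}),\qquad\text{where}\quad\tau_j:=\varphi_j(\tau_{j-1},d_j).
\]
Let $S$ be the set of $x\in C^\infty(Q)$ such that $|x|$ is dominated by a convex combination of functions $\chi_{d_1\vee\dots\vee d_N}$ associated with runs. This set is convex and solid. For every initial segment $(d_1,\dots,d_j)$ of a run,
\[
\chi_{d_1\vee\dots\vee d_j\vee b_{j+1}\vee\dots\vee b_N}\in S^{o(N-j)}.
\]
This follows by downward induction on $j$, letting $d_j$ increase through the ideal $J_j(\tau_{j-1})$. In particular,
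\begin{equation}\label{eq:upper}
\chi_{b_1\vee\dots\vee b_N}\in S^{o(N)}.
\end{equation}

We now show that the first few adherences of $S$ are much smaller. A \emph{sample} is a finite family of entries $(j,c,\gamma,w)$, where $0\ne c\le b_j$, $\gamma$ is a witness of $c$, and $w>0$. For each $j=1,\dots,N$, the weights $w$ of the entries with first coordinate $j$ must add up to $1$. A run \emph{charges} the entry $(j,c,\gamma,w)$ if $d_j$ meets $c$ and $\gamma\notin\tau_{j-1}$. The \emph{load} of the sample is the supremum, over all runs, of the total weight of the charged entries.

\begin{lemma}\label{lem:load}
Let $0\le x\in S^{o(k)}$ and $s>0$. Suppose that $x\ge s$ on $c$ for every entry $(j,c,\gamma,w)$ of a sample with load $\ell$. Then $sN\le\ell+k$.
\end{lemma}

\begin{proof}
We argue by induction on $k$. If $k=0$, then $x$ is dominated by a convex combination, with coefficients $a_1,\dots,a_m$, of the functions associated with $m$ runs. Fix an entry $(j,c,\gamma,w)$. The sets $\tau_j$ of these runs are proper subsets of $\Gamma$, so some finite $F\subseteq\Gamma$ is contained in none of them. Apply (W) with this $F$ and $\eps<1/m$. One of the elements $c_l$ is then disjoint from $d_j$ for all those of the $m$ runs that satisfy $\gamma\in\tau_{j-1}$. Evaluating at a point of $c_l$, we obtain
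\[
s\le\sum\{a_i:\text{the $i$-th run charges }(j,c,\gamma,w)\}.
\]
Multiplying by $w$ and summing over the entries gives $sN\le\ell$.

Now let $x\in S^{o(k+1)}$, and choose $A\subseteq S^{o(k)}$ with $0\le A\uparrow x$. Fix $0<s'<s$, $\eps>0$ and $M\ge1$. Since $\sup A=x$, every non-empty clopen set on which $x\ge s$ has a non-empty clopen subset on which some member of $A$ is at least $s'$.

We build a new sample in $M$ stages, together with finite sets
\[
\varnothing=F_1\subseteq F_2\subseteq\dots\subseteq F_{M+1}\subseteq\Gamma.
\]
At stage $m$, we do the following for each old entry $(j,c,\gamma,w)$. Apply (W) to $F_m$ and $\eps$ to get $c_1,\dots,c_R$. Shrink each $c_l$, keeping it non-zero, so that some member of $A$ is at least $s'$ on it. Choose a witness $\gamma_l$ of the resulting $c_l$, and create the entries
\[
\bigl(j,c_l,\gamma_l,w/(MR)\bigr),\qquad 1\le l\le R.
\]
We call $(j,c,\gamma,w)$ their parent. Let $F_{m+1}$ consist of $F_m$ and all witnesses chosen at stage $m$. The entries created at stage $m$ with first coordinate $j$ have total weight $1/M$, so the new entries form a sample. As $A$ is directed, a single $y\in A$ is at least $s'$ on all the new clopen sets.

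To estimate the new load, fix a run. Consider a charged new entry, created at stage $m$ from the parent $(j,c,\gamma,w)$. There are three cases.
\begin{enumerate}[label=(\arabic*)]
\item $\gamma\notin\tau_{j-1}$. Then the parent is charged too. The total weight of these entries is at most $\ell$.
\item $\gamma\in\tau_{j-1}$ and $F_m\not\subseteq\tau_j$. By (W), the total weight of these entries is at most $\eps N$.
\item $\gamma\in\tau_{j-1}$ and $F_m\subseteq\tau_j$. The witness of the new entry lies in $F_{m+1}\setminus\tau_{j-1}$. For $0\le i\le N$ let $m_i:=\max\{m':F_{m'}\subseteq\tau_i\}$. Then $m_{j-1}\le m\le m_j$. Since $1\le m_0\le\dots\le m_N\le M+1$, the number of pairs $(j,m)$ satisfying these inequalities is at most
\[
\sum_{j=1}^N(m_j-m_{j-1}+1)\le M+N.
\]
The total weight of these entries is therefore at most $1+N/M$.
\end{enumerate}
The inductive hypothesis, applied to $y$, gives
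\[
s'N\le\ell+\eps N+1+N/M+k.
\]
Let $s'\uparrow s$, $\eps\downarrow0$ and $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ladder}]
Given $n\ge1$, take a ladder of length $N>2n^2$. By order density there are $v_j\in E$ with $0\le v_j\le\chi_{b_j}$ and $\max v_j=1$. Choose non-zero $c_j\le b_j$ on which $v_j\ge1/2$, and witnesses $\gamma_j$ of $c_j$. Define $S$ using a set $\tau_0\in\T_0$ that contains all the $\gamma_j$. Then the entries $(j,c_j,\gamma_j,1)$ form a sample with load $0$.

By \eqref{eq:upper}, $v:=v_1+\dots+v_N$ belongs to $\overline S$. If $v/n\in S^{o(n)}$, then Lemma~\ref{lem:load} gives $N/(2n)\le n$, which is false. By \eqref{eq:restrict}, the set $S\cap E$ shows that $E$ is not $n$-good.
\end{proof}

We will need three sources of ladders. For infinite cardinals $\kappa$ and $\theta$, write $\kappa\rightsquigarrow\theta$ if some non-zero $b\in\B$ has partitions $(p_{\xi,\alpha})_{\alpha<\theta}$, $\xi<\kappa$, such that for every non-zero $c\le b$ there is $\xi$ for which $c$ meets all the $p_{\xi,\alpha}$.

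\begin{lemma}\label{lem:sources}
The algebra $\B$ has ladders of every length in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\lambda_1=\omega$.
\item There are an infinite regular cardinal $\rho$, a non-zero $b\in\B$, and elements $e(\xi,\eta)$, $\xi,\eta<\rho$, decreasing in $\xi$ and increasing in $\eta$, such that $\sup_\eta e(\xi,\eta)=b$ for all $\xi$, and for every non-zero $c\le b$ there is $\gamma<\rho$ with $c\not\le e(\gamma,\eta)$ for all $\eta$.
\item There are infinite cardinals $\kappa_0\le\kappa_1\le\cdots$ with $\kappa_{i+1}\rightsquigarrow\kappa_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case, the elements $b$ that we use have no atoms below them, and their defining property passes to smaller non-zero elements by taking traces. Finitely many non-zero atomless elements can be shrunk to pairwise disjoint non-zero elements. This provides $b_1,\dots,b_N$. Condition (W) is vacuous for $F=\varnothing$, so we check it for non-empty $F$. An ordinal is identified with the set of its predecessors.

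(a) Take dense ideals $I_m$, $m<\omega$, and $b\ne0$ such that no non-zero $c\le b$ lies in all of them. Choose partitions $P_m\subseteq I_m$ of $b$, each refining the previous one. Let $\Gamma=\T_j=\omega$. Let $J_j(\tau)$ consist of the $d\le b_j$ that meet finitely many members of $P_\tau$, and let $\varphi_j(\tau,d)$ be the maximum of $\tau$ and the number of these members.

A non-zero $c\le b_j$ meets infinitely many members of some $P_\gamma$, and we claim that $\gamma$ is a witness. Let $c_1,\dots,c_R$ be the traces on $c$ of $R>\max F/\eps$ of these members. If $\gamma<\tau$ and $F\not\subseteq\varphi_j(\tau,d)$, then $d$ meets at most $\max F$ members of $P_\tau$, and hence at most $\max F$ members of $P_\gamma$.

(b) Let $\Gamma=\T_j=\rho$. Let $J_j(\tau)$ consist of the $d\le b_j$ such that $d\le e(\tau,\eta)$ for some $\eta\ge\tau$, and let $\varphi_j(\tau,d)$ be the least such $\eta$. Given $c$, take $\gamma$ as in the statement, $R=1$ and $c_1:=c\setminus e(\gamma,\max F)$. If $\gamma<\tau$ and $F\not\subseteq\varphi_j(\tau,d)$, then $d\le e(\gamma,\max F)$, so $d$ does not meet $c_1$.

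(c) Put $\theta_j:=\kappa_{N-j}$, and choose $b_j$ with partitions showing that $\theta_{j-1}\rightsquigarrow\theta_j$. Reindex them as $(p^j_{\xi,H})_H$, $\xi<\theta_{j-1}$, where $H$ ranges over the finite subsets of $\theta_j$. Let $\Gamma:=\theta_0$ and $\T_j:=\{\tau\subseteq\Gamma:\tau\cap\theta_j\text{ is finite}\}$. For $\tau\in\T_{j-1}$, let $J_j(\tau)$ consist of the $d\le b_j$ for which
\[
\mathcal H(\tau,d):=\{H: d\text{ meets }p^j_{\xi,H}\text{ for some }\xi\in\tau\cap\theta_{j-1}\}
\]
is finite. This ideal has supremum $b_j$ because only finitely many partitions are involved. Put
\[
\varphi_j(\tau,d):=\tau\cup(\Gamma\setminus\theta_j)\cup\bigcup\mathcal H(\tau,d)\in\T_j.
\]
Given $c$, choose $\gamma<\theta_{j-1}$ such that $c$ meets every $p^j_{\gamma,H}$, and take $R=1$ and $c_1:=c\wedge p^j_{\gamma,F\cap\theta_j}$. If $\gamma\in\tau$ and $d$ meets $c_1$, then $F\subseteq\varphi_j(\tau,d)$.
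\end{proof}

\section{The distributivity numbers of the algebra of bands}\label{sec:bands}

In this section we complete the proof of Theorem~\ref{thm:main}. First note that $h(\mu)$ is either $\infty$ or an infinite regular cardinal. Indeed, finite intersections of dense ideals are dense. If $h(\mu)$ were singular, a family of $h(\mu)$ dense $\mu$-complete ideals could be split into $\operatorname{cf}h(\mu)$ smaller families, and intersecting in two steps would give a dense ideal. Moreover, $h$ is non-decreasing, so $\lambda_0\le\lambda_1\le\cdots$. There are thus three possibilities: the sequence reaches $\infty$, it is strictly increasing, or it stops at a cardinal $\mu=h(\mu)$. We devote one lemma to each.

Call a solid set \emph{$\mu$-closed} if it contains the supremum, whenever it exists, of any upward directed family of fewer than $\mu$ of its positive elements. Thus $\infty$-closed means order closed.

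\begin{lemma}\label{lem:closed}
If $\lambda_1>\omega$, then $S^{o(n)}$ is $\lambda_n$-closed for every solid $S\subseteq E$ and every $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:restrict} we may replace $S$ by its solid hull in $C^\infty(Q)$ and work there. The case $n=0$ is trivial. Suppose that $T:=S^{o(n)}$ is $\mu$-closed, where $\mu=\lambda_n$; we may assume $\mu\ne\infty$. Let $A\subseteq T^o$ satisfy $0\le A\uparrow x$ and $|A|<h(\mu)$.

For $a\in A$ choose $D_a\subseteq T$ with $0\le D_a\uparrow a$. For rational $t\in(0,1)$, consider the ideal
\[
I_{a,t}:=\{c\in\B: ta\chi_c\le y\text{ for some }y\in D_a\}.
\]
It is dense: if $a\chi_c\neq0$, then $y\chi_c\not\le ta\chi_c$ for some $y\in D_a$, so $y\ge ta$ on a non-empty clopen subset of $c$. The suprema of fewer than $\mu$ members of $I_{a,t}$ form a dense $\mu$-complete ideal $I^*_{a,t}$. Since $T$ is $\mu$-closed, $ta\chi_c\in T$ for all $c\in I^*_{a,t}$.

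As $h(\mu)\ge\lambda_1>\omega$, there are fewer than $h(\mu)$ pairs $(a,t)$. Hence $J:=\bigcap_{a,t}I^*_{a,t}$ is dense. The functions $ta\chi_c$, with $a$ and $t$ as above and $c\in J$, form an upward directed subset of $T$ with supremum $x$. Thus $x\in T^o$.
\end{proof}

For the second possibility we use Shelah's club guessing theorem \cite{Sh} (see also \cite[Section 2]{AM}), in the following form. \emph{If $\theta$ and $\mu$ are infinite regular cardinals and $\theta^+<\mu$, there is a family of $\mu$ subsets of $\mu$, each of order type $\theta$, such that every closed unbounded subset of $\mu$ contains one of them.}

\begin{lemma}\label{lem:increasing}
If $(\lambda_n)$ is strictly increasing, then $\lambda_{n+3}\rightsquigarrow\lambda_n$ for all $n$.
\end{lemma}

\begin{proof}
Put $\theta:=\lambda_n$, $\mu:=\lambda_{n+2}$ and $\kappa:=\lambda_{n+3}=h(\mu)$, so that $\theta^+<\mu<\kappa<h(\kappa)$. Take dense $\mu$-complete ideals $I_\xi$, $\xi<\kappa$, and $b\ne0$ such that no non-zero $c\le b$ lies in all of them. Choose partitions $P_\xi\subseteq I_\xi$ of $1$. Every non-zero $c\le b$ meets at least $\mu$ members of some $P_\xi$.

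The elements that meet fewer than $\kappa$ members of $P_\xi$ form a dense $\kappa$-complete ideal. Since $h(\kappa)>\kappa$, we may shrink $b$ so that it belongs to all these ideals. We can then list the trace of $P_\xi$ on $b$ as a disjoint family $(p_{\xi,\alpha})_{\alpha<\kappa}$, padding with zeros.

Transfer a club guessing family from $\mu$ to each ordinal $\delta<\kappa$ of cofinality $\mu$, along a continuous increasing cofinal map. We get a family $\mathcal C$ of at most $\kappa$ subsets of $\kappa$ of order type $\theta$ such that every closed unbounded subset of every such $\delta$ contains a member of $\mathcal C$. For $\xi<\kappa$ and $C\in\mathcal C$ with increasing enumeration $(\gamma_i)_{i<\theta}$, put
\[
q_i:=\sup\{p_{\xi,\alpha}:\gamma_i\le\alpha<\gamma_{i+1}\}\qquad(i<\theta),
\]
and add the rest of $b$ to $q_0$. This defines at most $\kappa$ partitions of $b$.

Given a non-zero $c\le b$, choose $\xi$ such that $A:=\{\alpha: c\text{ meets }p_{\xi,\alpha}\}$ has at least $\mu$ elements. The supremum $\delta$ of the first $\mu$ of them is less than $\kappa$ and has cofinality $\mu$. Hence some $C\in\mathcal C$ consists of limit points of $A$. Each interval $[\gamma_i,\gamma_{i+1})$ then contains a point of $A$, so $c$ meets every $q_i$.
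\end{proof}

The third possibility is the only place where (A), (B) or (C) is used. We use the language of forcing, for which we refer to \cite{Jech}. In case (B), Claim 2 below is a form of a covering theorem due to Magidor. We include a proof, modelled on that of Silver's theorem on singular cardinals.

\begin{lemma}\label{lem:fixed}
Assume \textup{(A)}, \textup{(B)} or \textup{(C)}. If $\lambda_1>\omega$ and $h(\mu)=\mu$ for some regular cardinal $\mu$, then condition \textup{(b)} of Lemma~\ref{lem:sources} holds.
\end{lemma}

\begin{proof}
Suppose that it fails. Let $V$ be the ground model and $G$ an arbitrary generic filter on $\B$.

\medskip\noindent
Claim 1: $V$ and $V[G]$ have the same cofinalities and cardinals. For every infinite regular $\rho$, each function $g:\rho\to\rho$ in $V[G]$ is bounded pointwise by a function $\rho\to\rho$ in $V$.

\smallskip\noindent
Proof of claim: Let $\rho$ be regular in $V$. If some $b\ne0$ forced $\dot g$ to be a non-decreasing function with no such bound, the elements $e(\xi,\eta):=b\wedge[\![\dot g(\xi)\le\eta]\!]$ would satisfy (b). So non-decreasing functions are bounded.

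Let $\rho>\omega$ and let $a\in V[G]$ be cofinal in $\rho$. Bound $\xi\mapsto\min(a\setminus\xi)$ by $f\in V$. The ordinals $\delta<\rho$ closed under $f$ form a set of order type $\rho$, and $a$ meets $[\delta,\delta')$ for any two of them. Hence $a$ has order type $\rho$. Thus regular cardinals stay regular, and cofinalities and cardinals are preserved. Finally, an arbitrary $g$ lies below the non-decreasing function $\xi\mapsto\sup_{\zeta\le\xi}g(\zeta)<\rho$.

\medskip\noindent
Claim 2: Every infinite set of ordinals in $V[G]$ is contained in a set of $V$ of the same cardinality.

\smallskip\noindent
Proof of claim: Otherwise, let $\nu$ be the least ordinal with a subset $a$ for which this fails, and put $\kappa:=|a|$. By minimality:
\begin{itemize}
\item[($*$)] if an infinite set in $V[G]$ is contained in a set of $V$ of cardinality less than $\nu$, it is contained in a set of $V$ of its own cardinality.
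\end{itemize}
It follows that $\nu$ is a cardinal, $\kappa<\nu$, and $a$ is cofinal in $\nu$. So $\theta:=\operatorname{cf}\nu\le\kappa$. In $V$, fix a continuous increasing sequence of cardinals $(\nu_i)_{i<\theta}$ cofinal in $\nu$, with $\nu_0>\kappa$. In $V[G]$, choose sets $a_i\in V$ with $a\cap\nu_i\subseteq a_i\subseteq\nu_i$ and $|a_i|\le\kappa$.

Suppose that $\theta=\omega$. For each $i$, the conditions that leave only finitely many possible values for $a_i$ form a dense ideal. Since $\lambda_1>\omega$, there is a sequence $(Z_i)\in V$ of finite sets with $a_i\in Z_i$. The members of $\bigcup_iZ_i$ of cardinality at most $\kappa$ cover $a$, a contradiction. Thus $\theta$ is uncountable, whence $\kappa\ge\omega_1$ and $\nu\ge\aleph_{\omega_1}$.

Under (A), $G$ contains an element of cellularity $\chi<\aleph_{\omega_1}$. The possible values of an enumeration of $a$ then give a cover of $a$ in $V$ of cardinality at most $\chi\cdot\kappa<\nu$, contrary to ($*$).

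Under (C), $0^\sharp$ does not exist in $V[G]$, since set forcing cannot add it. Jensen's covering theorem \cite[Chapter 18]{Jech} says that every uncountable set of ordinals is then contained in a constructible set of the same cardinality. This is again a contradiction.

Assume (B). We will use twice the following consequence of Fodor's lemma in $V[G]$: if $\alpha_i<\nu_i$ for all $i$ in a stationary subset of $\theta$, there is $j<\theta$ such that $\alpha_i<\nu_j$ for unboundedly many $i$. In $V$, fix well-orderings $<_i$ of $\mathcal P(\nu_i)^V$ of type $\nu_i^+$.

Let $X\in\mathcal P(\nu)^V$, and suppose that $a_i\le_iX\cap\nu_i$ for stationarily many $i$. In $V$, choose injections $f_i:\{Y:Y\le_iX\cap\nu_i\}\to\nu_i$. For some $j$ we have $f_i(a_i)<\nu_j$ for unboundedly many $i$. Then
\[
\bigcup\{Y:|Y|\le\kappa\text{ and }f_i(Y)<\nu_j\text{ for some }i\}
\]
belongs to $V$, contains $a$, and has cardinality at most $\nu_j$, contrary to ($*$). Hence $X\cap\nu_i<_ia_i$ for all $i$ in a closed unbounded set.

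Now choose, in $V[G]$, injections $g_i:\{Y:Y<_ia_i\}\to\nu_i$, and put
\begin{align*}
T_j&:=\{(k,Y\cap\nu_k):k\le i<\theta,\ Y<_ia_i,\ g_i(Y)<\nu_j\},\\
\widehat X&:=\{(k,X\cap\nu_k):k<\theta\}.
\end{align*}
Then $|T_j|\le\nu_j$, and by Fodor's lemma every $X\in\mathcal P(\nu)^V$ satisfies $\widehat X\subseteq T_j$ for some $j$. Fix $j$ for which $\mathcal X:=\{X\in\mathcal P(\nu)^V:\widehat X\subseteq T_j\}$ has cardinality $\nu^+$. Some proper initial segment of a well-ordering in $V$ of $\mathcal P(\nu)^V$ of type $\nu^+$ contains $\nu$ members of $\mathcal X$. This segment is a union of $\theta$ sets of $V$ of cardinality less than $\nu$. One of them, say $\mathcal Y$, contains at least $\nu_j^{++}$ members of $\mathcal X$. By ($*$), the set $T_j\cap\bigcup_{X\in\mathcal Y}\widehat X$ is contained in some $T\in V$ with $|T|\le\nu_j$. The sets $\widehat X$, $X\in\mathcal X\cap\mathcal Y$, are at least $\nu_j^{++}$ distinct subsets of $T$ that belong to $V$. This contradicts (B) and proves the claim.

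\medskip
To finish, let $(I_\xi)_{\xi<\mu}\in V$ be dense $\mu$-complete ideals. In $V[G]$ pick $p_\xi\in I_\xi\cap G$. By Claim 2, all $p_\xi$ occur in a sequence $(q_\eta)_{\eta<\mu}\in V$. By Claim 1, there is $f:\mu\to\mu$ in $V$ with $p_\xi\in\{q_\eta:\eta\le f(\xi)\}$ for all $\xi$. Then
\[
c_\xi:=\sup\bigl(I_\xi\cap\{q_\eta:\eta\le f(\xi)\}\bigr)\in I_\xi\cap G.
\]
The sequence $(c_\xi)$ is in $V$, so its infimum lies in $G\cap\bigcap_\xi I_\xi$. As $G$ was arbitrary, $\bigcap_\xi I_\xi$ is dense. Therefore $h(\mu)>\mu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (v) holds, then $\lambda_1>\omega$, since otherwise $(\lambda_n)$ is constant. So (iv) follows from Lemma~\ref{lem:closed}. Clearly (iv) implies (iii), which is equivalent to (i) and (ii) by Proposition~\ref{prop:reduction}.

Assume (iii). By Proposition~\ref{prop:ladder}, none of the cases of Lemma~\ref{lem:sources} occurs. The failure of case (a) means that $\lambda_1>\omega$. The sequence $(\lambda_n)$ is not strictly increasing, for otherwise Lemma~\ref{lem:increasing} would give case (c) with $\kappa_i=\lambda_{3i}$. Thus $\lambda_n=\lambda_{n+1}$ for some $n$. Under (A), (B) or (C), Lemma~\ref{lem:fixed} and the failure of case (b) force $\lambda_n=\infty$.
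\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:csp}]
By Theorem~\ref{thm:main}, (i) implies $\lambda_1>\omega$. Conversely, under the countable sup property order bounded disjoint sets are countable \cite{LZ}, so principal bands have countable cellularity. They therefore belong to every dense $\omega_1$-complete ideal of $\B$, and $h(\omega_1)=\infty$. Hence $\lambda_1>\omega$ implies $\lambda_2=\infty$, which gives (i).

For $C[0,1]$, the algebra $\B$ is that of the regular open subsets of $[0,1]$. For each rational $t\in[0,1]$, those whose closure misses $t$ form a dense ideal. The intersection of these ideals is trivial, so $\lambda_1=\omega$ and (ii) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kappa}]
Put $\rho:=\kappa^+$. Let $\B$ be the Boolean completion of the tree of all sequences in $\rho$ of length less than $\rho$, where longer sequences are smaller, and let $E:=C(Q)$ for its Stone space $Q$. Decreasing chains of length less than $\rho$ in the tree have lower bounds, so $\lambda_1\ge\rho$.

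Let $e(\xi,\eta)$ be the supremum of the sequences of length $\xi+1$ with all values at most $\eta$. Then $\sup_\eta e(\xi,\eta)=1$, and no sequence of length $\gamma$ is below any $e(\gamma,\eta)$. So Lemma~\ref{lem:sources}(b) applies, and (iii) fails. By Proposition~\ref{prop:reduction} and Remark~\ref{rem:extras}, some order dense ideal $X$ of $E$ is a monotonically complete almost Fatou Banach lattice with no equivalent Fatou norm. Its algebra of bands is $\B$, so it is weakly $(\sigma,\infty)$-distributive.

Choose an equivalent lattice norm $p$ on $X$ with $p\le(1+\eps)p'$. Then $p'$ is an equivalent norm and $p'\le(1+\eps)p''$. It is the gauge of the adherence in $X$ of the unit ball of $p$, which is $\rho$-closed by Lemma~\ref{lem:closed} and \eqref{eq:restrict}. Thus $(X,p')$ has all the required properties.
\end{proof}

\begin{remark}
It is consistent that the number $n$ in (v) cannot be bounded in advance. In the constructible universe there is, for each $m\ge1$, an $\aleph_m$-Suslin tree whose nodes have $\aleph_{m-1}$ immediate successors \cite{Jensen}. Its Boolean completion $\B_m$ has $h(\mu)=\aleph_m$ for $\mu<\aleph_m$ and $h(\mu)=\infty$ for $\mu\ge\aleph_m$. In a product, $h(\mu)$ is the minimum of its values in the factors. So $\B_1\times\dots\times\B_m$ has $\lambda_m=\aleph_m$ and $\lambda_{m+1}=\infty$, while $\prod_m\B_m$ has $\lambda_n=\aleph_n$ for all $n$. In particular, (i) then holds in the spaces of continuous functions on the Stone spaces of the $\B_m$ and in all their finite sums, but fails in their $\ell_\infty$-sum.
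\end{remark}

By the proof of Lemma~\ref{lem:fixed}, if $E$ satisfies (i) but not (v), then forcing with $\B$ preserves all cofinalities and covers countable sets of ordinals by countable sets of the ground model, yet fails Claim 2. Violations of covering of this type are related to large cardinals; see \cite{Mil}. We have not been able to settle this remaining case.

\begin{question}\label{q:open}
Is it provable in ZFC that \textup{(i)} implies \textup{(v)} for every Banach lattice?
\end{question}

\begin{thebibliography}{99}

\bibitem{AM} U.~Abraham and M.~Magidor, \emph{Cardinal arithmetic}, in: Handbook of Set Theory, Springer, 2010.

\bibitem{ATT} A.~Avil\'es, M.~A.~Taylor and P.~Tradacete, \emph{Order closure, order adherence and Fatou norms}, arXiv:2609.06689, 2026.

\bibitem{Bil} E.~Bilokopytov, \emph{Variants of order semicontinuity in Banach lattices}, arXiv:2609.03070, 2026.

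\bibitem{CD} T.~K.~Y.~Chow Dodds, \emph{Fatou properties of monotone seminorms on Riesz spaces}, Trans. Amer. Math. Soc. \textbf{202} (1975), 325--337.

\bibitem{Elliott} M.~Elliott, unpublished preprint on Fremlin's Problem AB, as reported in \cite{ATT,FremlinList}.

\bibitem{FremlinList} D.~H.~Fremlin, \emph{Problems} and \emph{Answers}, entry AB, \url{https://www1.essex.ac.uk/maths/people/Fremlin/answer.pdf}.

\bibitem{FK} D.~H.~Fremlin and V.~Kadets, note on Problem AB, version of 11.4.11, \url{https://www1.essex.ac.uk/maths/people/Fremlin/probAB.pdf}.

\bibitem{Hol} J.~A.~R.~Holbrook, \emph{Seminorms and the Egoroff property in Riesz spaces}, Trans. Amer. Math. Soc. \textbf{132} (1968), 67--77.

\bibitem{Jech} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Jensen} R.~B.~Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic \textbf{4} (1972), 229--308.

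\bibitem{LZ} W.~A.~J.~Luxemburg and A.~C.~Zaanen, \emph{Riesz Spaces I}, North-Holland, 1971.

\bibitem{Mil} H.~Mildenberger, \emph{The strengths of some violations of covering}, Math. Log. Q. \textbf{47} (2001).

\bibitem{RS} G.-C.~Rota and G.~Strang, \emph{A note on the joint spectral radius}, Indag. Math. \textbf{22} (1960), 379--381.

\bibitem{Sh} S.~Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29, Oxford University Press, 1994.

\end{thebibliography}

\end{document}
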